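\documentclass[oneside,reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand\R{\mathbb R}
\newcommand\X{\mathbf X}
\newcommand\U{\mathcal U}
\newcommand\Om{\Omega}
\newcommand\ep{\epsilon}
\newcommand\ba{\mathbf a}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Arbitrary dynamics of two-locus clines]{Arbitrary dynamics of two-locus clines in a heterogeneous environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the parabolic system that governs the gamete frequencies at two diallelic loci under diffusion, recombination, and additive, spatially varying selection. The corresponding one-locus equation always has a globally attracting equilibrium. We prove that with two loci every flow on a closed manifold occurs, up to an arbitrarily small perturbation and a change of time scale, on an attracting invariant manifold. This holds in every bounded habitat, including an interval, for every recombination rate, and with arbitrarily weak selection, provided diffusion is slow and the environment is chosen suitably. In particular, there can be any number of stable clines, stable cycles, or chaos. The same is true for one locus with three alleles and no dominance. We also decide two conjectures of Su, Lam, and B\"urger. A two-locus cline and a boundary equilibrium can indeed be stable simultaneously. However, weak migration does not imply global stability: there is a fixed H\"older continuous environment in which the number of two-locus clines is unbounded as the diffusion rate tends to zero.
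\end{abstract}
\maketitle

\section{Introduction}
When different alleles are favored in different parts of a habitat, dispersal and selection may balance each other and maintain spatial variation in gene frequencies, a cline. Observed clines are used to estimate the strength of these forces. Such estimates presuppose that the population settles at an equilibrium and that the environment determines this equilibrium.

For one diallelic locus without dominance, the presupposition is justified. The reaction-diffusion model goes back to Haldane \cite{Haldane} and was developed by Nagylaki \cite{Nag75}, Fleming \cite{Fleming}, and others. Henry \cite{Henry} proved that in a bounded habitat a single equilibrium attracts all polymorphic initial data, however complicated the environment is; see also \cite{LN02}. Dominance can produce several clines \cite{Sovrano}, and frequency dependence can produce backward bifurcations \cite{FGM}, but the equation remains scalar and has no cycles. Much less is known about the global dynamics with multiple alleles \cite{LN06,LNN}.

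With two loci, dispersal builds up linkage disequilibrium, through which selection at either locus affects the other. This interaction was explored by Slatkin \cite{Slatkin}, Barton \cite{Barton}, and B\"urger \cite{B17}. Su, Lam, and B\"urger \cite{SLB} laid the rigorous foundation for additive fitnesses in a bounded habitat. For a given environment and diffusion rate, they found conditions for a stable two-locus cline under weak recombination, and they proved uniqueness and global stability under strong recombination. They left the dynamics for general recombination open. Among their conjectures are the following two: a two-locus cline and a boundary equilibrium can be simultaneously stable; and there is a globally asymptotically stable two-locus cline if migration is weak. Counterparts of both are known for finitely many demes \cite{BA,B09}.

Here we show that there is essentially no restriction on the dynamics of this model. Every flow on a closed manifold can be reproduced, with arbitrary accuracy, on an attracting manifold of polymorphic states (Theorem \ref{thm:main}). The habitat and the recombination rate may be prescribed, and selection may be as weak relative to recombination as we please. We also prove the first of the above conjectures (Theorem \ref{thm:bistable}), and we disprove the second under the standing assumption of \cite{SLB} (Theorem \ref{thm:weak}).

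Cycles are known in non-spatial two-locus models with epistasis \cite{Akin,Hastings}. In the present model there is neither epistasis nor dominance, and without diffusion mean fitness is nondecreasing at every location. Recently, Lou and Xin \cite{LX} obtained Hopf bifurcations from spatial heterogeneity in a predator-prey system. The method of realizing prescribed vector fields in parabolic equations is due to Pol\'a\v cik \cite{Pol}. It was applied to reaction-diffusion systems by Vakulenko \cite{Vak}, and Fiedler and Pol\'a\v cik \cite{FP} showed that one nonlocal feedback term permits complicated dynamics on an interval. Our difficulty is that the nonlinearity is fixed, the diffusion rates are equal, and only two functions of location are free. We borrow four further ideas: the embedding theorem of Takens \cite{Takens}, stabilization by a weighted Gramian (e.g., \cite{Kom}), approximation by iterated integrals and bilinear systems \cite{Fliess,Suss}, and the interaction matrix for multiple potential wells \cite{HS}.

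Section 2 introduces the model, and Section 3 recalls results on invariant manifolds. In Section 4, we show that a chain of logistic equations with one common feedback variable can have arbitrary dynamics. In Section 5, we construct environmental pockets in which the second locus supplies this feedback, however strong recombination is. The pockets are assembled in Section 6, which contains the main theorem. Section 7 treats weak migration in a fixed environment. We end with a discussion of limitations and open problems.

\section{Model}
The habitat is a bounded domain $\Om\subset\R^n$, $n\ge1$, with $C^2$ boundary and outer normal $\nu$. The gametes $AB$, $Ab$, $aB$, $ab$ have frequencies $p_1,\dots,p_4$. The allele frequencies and the linkage disequilibrium are
\[
p_A=p_1+p_2,\qquad p_B=p_1+p_3,\qquad D=p_1p_4-p_2p_3=p_1-p_Ap_B .
\]

\subsection{Evolutionary equations}
Let $\alpha(x)$ and $\beta(x)$ be the advantages of $A$ over $a$ and of $B$ over $b$. Put $(s_1,s_2,s_3,s_4)=(\alpha+\beta,\alpha,\beta,0)$ and $\bar s=\alpha p_A+\beta p_B$. The system of \cite{SLB} is
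\begin{equation}\label{model}
\partial_tp_i=d\Delta p_i+s\,p_i(s_i-\bar s)-\eta_irD\ \text{ in }\Om,\qquad \partial_\nu p_i=0\ \text{ on }\partial\Om,
\end{equation}
where $(\eta_1,\dots,\eta_4)=(1,-1,-1,1)$, and $d>0$, $s>0$, $r\ge0$ measure diffusion, selection, and recombination. The standing assumption of \cite{SLB} is

\smallskip
\noindent{\bf (A)} Both $\alpha$ and $\beta$ are H\"older continuous on $\bar\Om$ and change sign.

\subsection{Basic properties and scaling}
System \eqref{model} generates a semiflow $\Psi_t$ on
\[
\X=\Bigl\{p\in C(\bar\Om;[0,1]^4):\ \sum_ip_i\equiv1\Bigr\},
\]
and $\Psi_t(\X)$ is relatively compact for $t>0$. A gamete that is present somewhere is present everywhere at later times. Let $\X_0$ consist of the four invariant edges on which $p_A$ or $p_B$ is identically $0$ or $1$. If $r>0$, solutions starting in $\X\setminus\X_0$ are \emph{internal} for $t>0$, i.e., all $p_i$ are positive on $\bar\Om$. For these facts, see \cite[Sections 2.2 and 7.2]{SLB}. An internal equilibrium is called a \emph{two-locus cline}.

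Given $\vartheta>0$, we may take
\begin{equation}\label{scaling}
\vartheta t,\quad \sqrt{\vartheta/d}\;x,\quad s\alpha/\vartheta,\quad s\beta/\vartheta
\end{equation}
as the new $t$, $x$, $\alpha$, $\beta$. With $\rho=r/\vartheta$, system \eqref{model} becomes
\begin{equation}\label{scaled}
\begin{aligned}
\partial_tp_A&=\Delta p_A+\alpha p_A(1-p_A)+\beta D,\\
\partial_tp_B&=\Delta p_B+\beta p_B(1-p_B)+\alpha D,\\
\partial_tp_1&=\Delta p_1+(\alpha+\beta-\bar s)p_1-\rho D .
\end{aligned}
\end{equation}
Neumann conditions are understood on all bounded domains.

\section{Preliminaries}
\subsection{Normally attracting manifolds}
Throughout, $M$ is a smooth compact manifold without boundary, and $\U$ is a nonempty open set of $C^1$ vector fields on $M$. After shrinking $\U$, we fix $\mu_0>0$ such that the time-$t$ map of every field in $\U$ has derivative bounded by $e^{\mu_0|t|}$.

A linear flow on a vector bundle with compact base \emph{decays fast} if its norm is $O(e^{-\mu t})$ for some $\mu>\mu_0$. Variation of constants yields the following \emph{flag principle}: a linear flow decays fast if it does so on each successive quotient of a finite flag of invariant subbundles.

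\begin{definition}
A $C^1$ vector field $F$ on an open subset of $\R^m$ \emph{realizes} $\U$ on a compact invariant $C^1$ submanifold $\Sigma$ if

(i) a smooth map $\pi$ from a neighborhood of $\Sigma$ to $M$ restricts to a $C^1$ diffeomorphism $\Sigma\to M$ that carries $F$ to a member of $\U$;

(ii) the linearized flow on the normal bundle $\R^m/T\Sigma$ decays fast.
\end{definition}

Such a manifold is normally hyperbolic. Hence it attracts nearby solutions exponentially with asymptotic phase, and it persists under $C^1$-small perturbations of $F$ as a $C^1$-close invariant manifold (\cite{Fen71}, \cite[Theorem 4.1]{HPS}).

\begin{lemma}\label{lem:persist}
Suppose that $F$ realizes $\U$ on $\Sigma$.

\noindent{\rm(a)} Every field sufficiently $C^1$-close to $F$ near $\Sigma$ realizes $\U$ on a manifold close to $\Sigma$.

\noindent{\rm(b)} Consider $\xi'=F_\ep(\xi,y)$, $\ep y'=K_\ep(\xi,y)$, where $(F_\ep,K_\ep)\to(F_0,K_0)$ locally in $C^1$ as $\ep\to0+$. Suppose that, for $\xi$ near $\Sigma$, $K_0$ vanishes on a smooth graph $y=h(\xi)$, the eigenvalues of $\partial_yK_0$ on this graph have negative real parts, and $F_0(\xi,h(\xi))=F(\xi)$. Then, for small $\ep$, the system realizes $\U$ on a manifold close to the graph of $h|_\Sigma$.
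\end{lemma}

\begin{proof}
(a) Let $\tilde F$ and $\tilde\Sigma$ be the perturbed field and manifold. The field induced on $M$ is $(\pi'\tilde F)\circ(\pi|_{\tilde\Sigma})^{-1}$, which is $C^1$-close to the original one. Condition (ii) says that the normal flow has norm less than $e^{-\mu_0t}$ at some time $t>0$, and this persists.

(b) In the time $t/\ep$, the system is a $C^1$-small perturbation of $\xi'=0$, $y'=K_0$. By Fenichel's theorem \cite{Fen71,Fen79}, it has locally invariant graphs $y=h_\ep(\xi)$ with $h_\ep\to h$ in $C^1$ near $\Sigma$. In the original time, their normal contraction rate is of order $1/\ep$. Now apply (a) to $F_\ep(\xi,h_\ep(\xi))$ and use the flag principle.
\end{proof}

\subsection{Slow manifolds}
We need the center manifold theorem with explicit dependence on the linear part.

\begin{lemma}\label{lem:slow}
There are absolute constants $c_0,C_0>0$ with the following property. Let $H$ generate an analytic semigroup on a Banach space, with $\|e^{tH}\|\le\Lambda e^{-t/\Lambda}$ and $\Lambda\ge1$. Consider
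\[
\xi'=F(\xi,z),\qquad z'=Hz+K(\xi,z),
\]
where the $C^2$ norm of $(F,K)$ on $\R^m\times\{\|z\|<1\}$ is at most $\ep\le c_0\Lambda^{-2}$. Then there is an invariant $C^1$ graph $z=h(\xi)$ such that
\begin{equation}\label{hexp}
\|h+H^{-1}K(\cdot,0)\|_{C^1}\le C_0\Lambda^4\ep^2 .
\end{equation}
Every solution with $\|z(0)\|\le1/(2\Lambda)$ differs from some solution on the graph by at most $C_0\Lambda e^{-t/(2\Lambda)}\|z(0)-h(\xi(0))\|$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The norm $\sup_{t\ge0}e^{t/\Lambda}\|e^{tH}z\|$ and the time $t/\Lambda$ reduce the claim to $\Lambda=1$, with $\Lambda^2\ep$ in place of $\ep$. In that case, existence, smoothness, attraction with asymptotic phase, and the bound $\|h\|_{C^1}\le C\ep$ are classical \cite[Section 6.1]{Henry}. Moreover,
\[
h(\xi_0)=\int_0^\infty e^{tH}K\bigl(\xi(-t),h(\xi(-t))\bigr)\,dt,
\]
where $\xi'=F(\xi,h(\xi))$ and $\xi(0)=\xi_0$. By Gronwall's inequality, $\xi_0\mapsto\xi(-t)-\xi_0$ has $C^1$ norm at most $C\ep te^{2\ep t}$. Thus, $K(\xi(-t),h(\xi(-t)))-K(\xi_0,0)$ has $C^1$ norm at most $C\ep^2(1+t)e^{2\ep t}$. Integration gives \eqref{hexp}.
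\end{proof}

\section{Chains with one feedback variable}
Our environments will reduce \eqref{model} to a system of the form
\begin{equation}\label{chain}
U_j'=(TU)_j+U_j\,(b_j\,g\cdot U-U_j),\qquad j=1,\dots,N.
\end{equation}
Here, $T$ is a symmetric tridiagonal matrix with $T_{j,j+1}>0$, $b\in(0,\infty)^N$, and $g\in\R^N$. The variable $U_j$ will measure the abundance of allele $A$ in the $j$th of $N$ pockets arranged in a row. The feedback $g\cdot U$ will be transmitted by allele $B$.

\begin{proposition}\label{prop:chain}
Some system \eqref{chain} realizes $\U$ on a manifold in $(0,\infty)^N$.
\end{proposition}

\begin{proof}
\emph{Step 1: One scalar input.} Let $m=2\dim M+1$. By \cite[Theorem 3]{Takens}, $(h,Xh,\dots,X^{m-1}h)$ embeds $M$ in $\R^m$ for a generic vector field $X$ and function $h$. Choose such a $C^\infty$ pair with $X\in\U$. Put $\lambda_i=\mu_0+i$ for $1\le i\le m$ and
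\[
z_i=\prod_{j\ne i}(X+\lambda_j)\,h,\qquad \Gamma=\prod_j(X+\lambda_j)\,h .
\]
The polynomials $\prod_{j\ne i}(\,\cdot\,+\lambda_j)$ form a basis of the polynomials of degree less than $m$. Hence $z=(z_i)$ is an embedding. After adding a constant to $h$, we have $z_i>0$ and $\Gamma>0$. Extend $\Gamma$ smoothly to a neighborhood of $\Sigma=z(M)$. Then $\Sigma$ is invariant for
\begin{equation}\label{filter}
z_i'=-\lambda_iz_i+\Gamma(z),
\end{equation}
and it carries the flow of $X$.

\emph{Step 2: Stabilization.} For a covector $\zeta$ that annihilates $T_z\Sigma$, let $\zeta(t)$ solve the adjoint variational equation $\zeta_i'=\lambda_i\zeta_i-(\sum_j\zeta_j)\partial_i\Gamma$ along the orbit of $z$. For sufficiently large $\mu>\mu_0+1$,
\[
\mathcal G_z(\zeta)=\int_0^\infty e^{-2\mu t}\Bigl(\sum_i\zeta_i(t)\Bigr)^2dt
\]
is a continuous quadratic form. If it vanishes at $\zeta$, then $\zeta_i(t)=e^{\lambda_it}\zeta_i$ and $\sum_ie^{\lambda_it}\zeta_i\equiv0$, whence $\zeta=0$. Thus, $\mathcal G$ is positive definite.

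In a normal frame along an orbit, write the normal variational equation as $\xi'=\mathcal A\xi$, and let $e$ represent $(1,\dots,1)$. Differentiation of the integral gives
\[
\mathcal G'=2\mu\mathcal G+\mathcal A\mathcal G+\mathcal G\mathcal A^T-ee^T .
\]
Add to $\Gamma$ a smooth function that vanishes on $\Sigma$ and has normal derivative $K$ there. Then $\mathcal A$ is replaced by $\mathcal A+eK$. For $K=-\frac12e^T\mathcal G^{-1}$, we would get $(\xi^T\mathcal G^{-1}\xi)'=-2\mu\,\xi^T\mathcal G^{-1}\xi$. A smooth $K$ uniformly close to this one gives decay at rate $\mu-1$. Now \eqref{filter} realizes $\U$, with $\pi$ obtained from a tubular neighborhood. By Lemma \ref{lem:persist}(a), we may assume that $\Gamma=1/P$, where $P(z)=\sum_{|\ba|\le J}P_\ba z^\ba$ is a polynomial that is positive on the perturbed manifold, and $J\ge1$. We again call this manifold $\Sigma$, and its flow $\varphi_t$.

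\emph{Step 3: Iterated integrals.} For a word $\omega$ in the letters $1,\dots,m$, let $\lambda_\omega$ be the sum of the corresponding $\lambda_i$, and let $\omega^-$ be $\omega$ without its last letter. Introduce a variable $Y_\omega$ for each word of length $1,\dots,J$, and put $Y_\emptyset=1$. Let $Z_\ba$ be the sum of the $Y_\omega$ over the words in which each letter $i$ occurs $a_i$ times. Consider
\begin{equation}\label{tree}
Y_\omega'=-\lambda_\omega Y_\omega+Y_{\omega^-}/\Pi,\qquad \Pi=\sum_\ba\ba!\,P_\ba Z_\ba .
\end{equation}
Write $z_i=Y_i$. The defects $E_\ba=Z_\ba-z^\ba/\ba!$ vanish for $|\ba|\le1$ and satisfy the triangular system
\begin{equation}\label{defect}
E_\ba'=-(\ba\cdot\lambda)E_\ba+\Pi^{-1}\sum_{i:\,a_i>0}E_{\ba-\mathbf e_i}.
\end{equation}
The functions $z_i$ and $E_\ba$, $|\ba|\ge2$, have independent differentials. Hence $\mathcal S=\{E=0\}$ is an invariant manifold. On it, $\Pi=P(z)$, so that $z$ solves \eqref{filter}.

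For $z\in\Sigma$, define recursively
\[
Y_\omega(z)=\int_0^\infty e^{-\lambda_\omega t}\,(Y_{\omega^-}/P)(\varphi_{-t}z)\,dt .
\]
These functions are positive, and they are $C^1$ because $\lambda_\omega>\mu_0$. We have $Y_i(z)=z_i$. Along each orbit, their defects solve \eqref{defect} with $P(z)$ in place of $\Pi$ and are bounded for $t\in\R$; therefore, they vanish. Thus, the graph $\Sigma'$ of these functions is invariant for \eqref{tree}, and
\[
\Sigma'\subset\mathcal S\cap\{z\in\Sigma\}\subset\mathcal S .
\]
This gives a flag in the normal bundle of $\Sigma'$ with three quotients. On the first, $z$ is not varied, and \eqref{tree} is triangular with diagonal entries $-\lambda_\omega$. The second is the normal bundle of $\Sigma$. The third is governed by \eqref{defect}. The flow decays fast on each of them, so \eqref{tree} realizes $\U$ on $\Sigma'$.

\emph{Step 4: Chains.} For every word $\omega$ of length $J$, with prefixes $\omega|l$, take a separate chain
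\[
Y_{\omega,0}'=\lambda_1Y_{\omega,0}(1-Y_{\omega,0}),\qquad
Y_{\omega,l}'=-\lambda_{\omega|l}Y_{\omega,l}+Y_{\omega,l-1}/\Pi\quad(1\le l\le J).
\]
Consider the affine subspace on which $Y_{\omega,0}=1$ and $Y_{\omega,l}$ depends only on $\omega|l$. We take for $\Pi$ a linear form that agrees with the previous $\Pi$ on this subspace. The subspace is invariant and carries \eqref{tree}. The quantities $Y_{\omega,0}-1$ and the differences between variables with the same prefix obey a triangular linearized system with diagonal entries at most $-\lambda_1$. Hence the chains realize $\U$.

Next, replace $Y_{\omega,l-1}/\Pi$ by a new variable $Q_{\omega,l}$ with
\[
\ep Q_{\omega,l}'=Y_{\omega,l-1}-\Pi\,Q_{\omega,l}.
\]
By Lemma \ref{lem:persist}(b), we can fix $\ep>0$ such that $\U$ is still realized in the positive orthant. List the variables chain by chain in the order $Y_{\omega,0},Q_{\omega,1},Y_{\omega,1},\dots$, and write $\Pi=-g\cdot U$. The system then reads
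\begin{equation}\label{directed}
U_j'=r_jU_j+t_jU_{j-1}+U_j(b_j\,g\cdot U-\gamma_jU_j),\qquad b_j\ge0 .
\end{equation}
Here, $t_j=0<\gamma_j$ if $j$ starts a chain, and $\gamma_j=0<t_j$ otherwise.

\emph{Step 5: Symmetrization.} For a new small $\ep>0$, put $\sigma_j=\gamma_j$ if $j$ starts a chain, and $\sigma_j=\ep\sigma_{j-1}$ otherwise. Consider \eqref{chain} with
\[
T_{jj}=r_j,\qquad T_{j,j-1}=T_{j-1,j}=\ep t_j+\ep^{N+1},
\]
and with $b_j+\ep$ and $g_j/\sigma_j$ in place of $b_j$ and $g_j$. In the variables $U_j/\sigma_j$, its linear coefficients are $T_{ji}\sigma_i/\sigma_j$, and its self-limitation coefficients are $\sigma_j$. All ratios $\sigma_i/\sigma_j$ are $O(\ep^{-N})$. Hence this system converges to \eqref{directed} as $\ep\to0$, and Lemma \ref{lem:persist}(a) completes the proof.
\end{proof}

\section{Environmental pockets}
In this section we work on $\R^n$. Let $B_R$ be the ball of radius $R$ about $0$, and let $G$ be the decaying fundamental solution of $1-\Delta$. It is radial, $G(x)\sim c|x|^{(1-n)/2}e^{-|x|}$, and each derivative of $\log G$ is bounded for $|x|\ge1$.

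We prescribe positive profiles $\phi$ for allele $A$ and $\psi_1,\dots,\psi_N$ for allele $B$, and choose selection so that these profiles are stationary when the alleles are rare:
\[
\alpha_*=-\Delta\phi/\phi,\qquad \beta_j=-\Delta\psi_j/\psi_j .
\]
The linkage disequilibrium generated by $\phi$ and $\psi_j$ is
\begin{equation}\label{Dj}
D_j=\mathcal R_j(2\nabla\phi\cdot\nabla\psi_j),\qquad \mathcal R_j=(\rho-\Delta-\alpha_*-\beta_j)^{-1}.
\end{equation}
The self-limitation of the alleles and their mutual effects are measured by
\begin{gather*}
\kappa_A=\int\alpha_*\phi^3=2\int\phi|\nabla\phi|^2,\qquad
\kappa_B=\sum_j\int\beta_j\psi_j^3=2\sum_j\int\psi_j|\nabla\psi_j|^2,\\
b_j^*=\int\beta_j\phi D_j,\qquad g_j^*=\int\alpha_*\psi_jD_j .
\end{gather*}
From now on, $\ell$ is a large parameter, and $C,c$ denote positive constants independent of $\ell$.

\begin{proposition}\label{prop:pocket}
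Let $b\in(0,\infty)^N$ and $g\in\R^N$. Let either $\rho=\ell^{1/50}$ or $\rho=0$. For large $\ell$, there are smooth positive functions $\phi,\psi_1,\dots,\psi_N$ and numbers $q,\varsigma>0$ and $R\in[1,\sqrt\ell\,]$ with the following properties.

\noindent{\rm(a)} $\int\phi^2=1$. Outside $B_R$, $\phi=qG$ and $\psi_j=1$. The $C^4$ norms of $\nabla\log\phi$ and $\log\psi_j$ are at most $C$.

\noindent{\rm(b)} In $L^2(\R^n)$, the spectrum of $\Delta+\alpha_*$ consists of the simple eigenvalue $0$ and a subset of $(-\infty,-1/\ell]$. The spectrum of $\Delta+\alpha_*+\beta_j-\rho$ lies in $(-\infty,-1/\ell]$.

\noindent{\rm(c)} We have $\ell^{-1}\le\varsigma\le C$ and $\ell^{-2}\le\kappa_A,\kappa_B\le C$; if $\rho>0$, then $\kappa_B\ge c$. As $\ell\to\infty$,
\begin{equation}\label{gain}
b_j^*/\varsigma\to b_j,\qquad \varsigma g_j^*/(\kappa_A\kappa_B)\to g_j .
\end{equation}
\end{proposition}

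For large $\rho$, $D_j$ is small. We compensate for this by a large region in which $\phi$ is small. Such a region contributes to $g_j^*$ linearly in $\phi$, but to $\kappa_A$ only cubically.

\begin{proof}
The limits \eqref{gain} are unchanged if $(\phi,\varsigma)$ is replaced by $(t\phi,t^2\varsigma)$. We therefore normalize $\phi$ at the end.

\emph{Step 1: The profile $\phi$.} Define
\[
I(f,\eta)=-\int\frac{\Delta f}{f}\,\nabla f\cdot\nabla\eta .
\]
Fix $f>0$ with $f-1\in C_c^\infty(B_1)$ that equals the exponential of the first coordinate near $0$. Fix a nonzero smooth $\eta$ with $0\le\eta\le1$ and with support close to $0$. Integration by parts gives $I_0:=I(f,\eta)>0$.

For large $k$, let $\sigma=k^{-6}$ and $R=C_1k^{18/n}$. We choose $C_1$ so large that the shell $R/2<|x|<R-1$ contains $\lceil k^{18}\rceil$ disjoint unit balls, which we call cells. Let $\mathcal C$ be the set of their centers. Take a smooth radial function $\Phi$ such that
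\begin{itemize}
\item $\Phi=1$ on $B_1$, and $\Phi=\sigma$ on the shell;
\item $\Phi$ is comparable to $\max\{e^{-|x|},\sigma\}$ on $B_R$, and is a multiple of $G$ outside $B_R$;
\item $\nabla\log\Phi$ is bounded in $C^4$, uniformly in $k$.
\end{itemize}
It is obtained by smoothing the corners of a piecewise defined $\log\Phi$ on intervals of unit length. Put
\[
\phi=\Phi\,\sqrt{1+\eta}\,\prod_{y\in\mathcal C}f(\cdot-y).
\]
Since $\sigma^3R^n\le C$, we have
\begin{equation}\label{sizes}
c\le\kappa_A\le C,\qquad ck^6\le\int\phi^2\le Ck^6,\qquad \int|\nabla\phi|^2\ge ck^6,\qquad \int|\nabla(\phi^2)|^2\ge c .
\end{equation}

Let $\mathcal Q(u)=\int(|\nabla u|^2-\alpha_*u^2)=\int\phi^2|\nabla(u/\phi)|^2$. If $\int_{B_R}u/\phi=0$, Poincar\'e's inequality yields $\int_{B_R}u^2\le CR^2\sigma^{-2}\mathcal Q(u)$. Because $\alpha_*=-1$ outside $B_R$, we obtain
\[
\int u^2\le\mathcal Q(u)+C\int_{B_R}u^2\le Ck^{48}\mathcal Q(u).
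\]
By the min-max principle, the first assertion of (b) holds if $k\le\ell^{1/50}$ and $\ell$ is large. Then also $R\le\sqrt\ell$.

\emph{Step 2: The case $\rho=\ell^{1/50}$.} Take $k=\rho$. Replacing $(b,g,\varsigma)$ by $(tb,g/t,\varsigma/t)$ with $t$ fixed, we may assume $b_j\le I_0$. By continuity, there is $f_j=1+t_j(f-1)$ with $0<t_j\le1$ and $I(f_j,\eta)=b_j$. Let $\kappa_0=2\sum_j\int f_j|\nabla f_j|^2>0$ and
\[
\psi_j=f_j\prod_{y\in\mathcal C}\sqrt{1+\theta_j\eta(\cdot-y)},\qquad \theta_j=k^{-10}\kappa_A\kappa_0\,g_j/I_0 .
\]
The functions $\alpha_*$ and $\beta_j$ are uniformly bounded in $C^2$. In particular, the second assertion of (b) holds. Moreover, $\kappa_B=\kappa_0+O(k^{-2})$.

We have $\mathcal R_j^{-1}\phi=(\rho-\beta_j)\phi$ and $\mathcal R_j^{-1}\psi_j=(\rho-\alpha_*)\psi_j$. Since $\mathcal R_j$ has a positive kernel, $\mathcal R_j\phi\le2\phi/\rho$ and $\mathcal R_j\psi_j\le2\psi_j/\rho$. The identity $\rho\mathcal R_ju-u=\mathcal R_j(\Delta+\alpha_*+\beta_j)u$ now gives
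\[
|\rho\mathcal R_j(\beta_j\phi)-\beta_j\phi|\le C\phi/\rho,\qquad
|\rho\mathcal R_j(\alpha_*\psi_j)-\alpha_*\psi_j|\le C/\rho .
\]
By \eqref{Dj} and the symmetry of the kernel,
\begin{align*}
kb_j^*&=I(\psi_j,\phi^2)+O\Bigl(k^{-1}\int\phi\,|\nabla\phi||\nabla\psi_j|\Bigr),\\
kg_j^*&=I(\phi,\psi_j^2)+O\Bigl(k^{-1}\int|\nabla\phi||\nabla\psi_j|\Bigr).
\end{align*}
Only $B_1$ and the cells contribute to these integrals. On $B_1$, we have $\phi^2=1+\eta$ and $\psi_j=f_j$. On each cell, up to translation, $\phi=\sigma f$ and $\psi_j^2=1+\theta_j\eta$. Consequently,
\[
I(\psi_j,\phi^2)=b_j+O(k^{-4}),\qquad
I(\phi,\psi_j^2)=\lceil k^{18}\rceil\sigma\theta_jI_0+O(1)=k^2\kappa_A\kappa_0g_j+O(1).
\]
The integrals in the two error terms are $O(1)$ and $O(k^2)$, respectively. This proves \eqref{gain} with $\varsigma=1/k$. After normalization, $\varsigma$ and $\kappa_A$ have orders $k^{-7}$ and $k^{-9}$ by \eqref{sizes}, and (c) follows.

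\emph{Step 3: The case $\rho=0$.} In this step, $\langle u,v\rangle=\int\nabla u\cdot\nabla v$, and $\|\cdot\|$ is the associated norm. By \eqref{sizes},
\[
\gamma:=\frac{\langle\phi,\phi^2\rangle}{\|\phi\|\,\|\phi^2\|}=\frac{\kappa_A}{\|\phi\|\,\|\phi^2\|}=O(k^{-3}).
\]
Fix $k$, independently of $\ell$, such that $\gamma<1$ and $(|b|^2+|g|^2)/(1-\gamma)<1/\gamma$. We claim that there are $u_j\in C_c^\infty(\R^n)$ with
\[
\langle u_j,\phi^2\rangle=b_j\|\phi^2\|,\qquad \langle u_j,\phi\rangle=g_j\|\phi\|,\qquad \sum_j\|u_j\|^2=1/\gamma .
\]
Indeed, the solution of the two linear equations in the span of $\phi$ and $\phi^2$ has $\|u_j\|^2\le(b_j^2+g_j^2)/(1-\gamma)$. It can be approximated by solutions in $C_c^\infty$. To attain the last equality, add to $u_1$ a test function orthogonal to $\phi$ and $\phi^2$.

Enlarge $R$ so that $B_R$ contains the supports of the $u_j$, and put $\psi_j=1-\theta u_j$ with $\theta=\ell^{-1/2}$. By first-order perturbation theory, the top of the spectrum of $\Delta+\alpha_*+\beta_j$ is
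\[
-\theta\langle u_j,\phi^2\rangle\Big/\!\int\phi^2+O(\theta^2)\le-c\,\theta .
\]
This proves (b). Equation \eqref{Dj} is solved by $D_j=-\phi\psi_j$, whence
\[
b_j^*=\theta\|\phi^2\|b_j,\qquad g_j^*=-\langle\phi,\psi_j^2\rangle=2\theta\|\phi\|g_j+O(\theta^2),\qquad \kappa_B=2\theta^2/\gamma+O(\theta^3).
\]
Thus, (c) holds with $\varsigma=\theta\|\phi^2\|$.
\end{proof}

\section{Arbitrary recombination}\label{sec:main}
Let $\Om$, $s>0$, and $r\ge0$ be fixed. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\U$ be a nonempty open set of $C^1$ vector fields on a smooth compact manifold $M$ without boundary. For every sufficiently small $d>0$, there are $\alpha,\beta\in C^\infty(\bar\Om)$ satisfying {\rm(A)} and $|\alpha|,|\beta|\le1$, and a $C^1$ embedding $\iota:M\to\X$, such that \eqref{model} has the following properties.

\noindent{\rm(a)} $\Psi_t\circ\iota=\iota\circ\varphi_{\tau t}$ for $t\ge0$, where $\tau>0$ and $\varphi_t$ is the flow of a member of $\U$.

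\noindent{\rm(b)} There are $K,\mu>0$ such that for every $p\in\X$ near $\iota(M)$ there is $p^*\in\iota(M)$ with
\[
\|\Psi_tp-\Psi_tp^*\|_{C(\bar\Om)}\le Ke^{-\mu t}\operatorname{dist}(p,\iota(M))\quad\text{for }t\ge0 .
\]

\noindent{\rm(c)} If $r>0$, every state in $\iota(M)$ is internal. If $r=0$, these states have $p_1\equiv0$ and $p_2,p_3,p_4>0$.

Moreover, $\alpha,\beta\to0$ uniformly as $d\to0$. For each such $d$, an embedding with properties {\rm(a)--(c)} exists for every H\"older continuous pair sufficiently close to $(\alpha,\beta)$ in the supremum norm.
\end{theorem}

\begin{corollary}\label{cor}
Let $r>0$. Each of the following occurs, for all sufficiently small $d$, in a suitable environment with $|\alpha|,|\beta|\le1$:

\noindent{\rm(a)} at least a prescribed number of linearly stable two-locus clines;

\noindent{\rm(b)} an internal, orbitally asymptotically stable periodic solution;

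\noindent{\rm(c)} an internal, transitive attractor with positive topological entropy.
\end{corollary}

\begin{proof}
Let $\U$ be a small neighborhood of $x'=\sin(mx)$ on the circle, of $x'=1$ on the circle, or of the geodesic field of a closed hyperbolic surface. These fields are structurally stable.
\end{proof}

\begin{remark}
If $r=0$, the face $p_1\equiv0$ carries the one-locus model with three alleles and no dominance \cite{LN02,LN06}. Hence that model, too, has arbitrary dynamics, even on an interval.
\end{remark}

The same construction proves the bistability conjectured in \cite[Section 8]{SLB}.

\begin{theorem}\label{thm:bistable}
Let $r>0$. For every sufficiently small $d$, there are smooth $\alpha,\beta$ satisfying {\rm(A)} and $|\alpha|,|\beta|\le1$ for which a two-locus cline and a boundary equilibrium with $p_A\equiv0$ are both linearly stable.
\end{theorem}

\subsection{The environment}\label{sec:env}
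Fix a system \eqref{chain} and take the pockets of Proposition \ref{prop:pocket}. Put
\[
\delta=e^{-\ell},\qquad L=N+14 .
\]
We write $O^*(\ep)$ for a quantity bounded by $e^{C\sqrt\ell}\ep$. For functions, this refers to the supremum norm unless stated otherwise. Note that $O^*(\delta^\gamma)\to0$ for every $\gamma>0$.

Proposition \ref{prop:pocket}(a) implies that $q^{\pm1}=O^*(1)$ and that $\phi^{\pm1}=O^*(1)$ on $B_R$. By part (b) and elliptic estimates, $D_j=O^*(1)$. Outside $B_R$ we have $\Delta D_j=(1+\rho)D_j$, and $e^{-|x|}$ is a supersolution. Therefore,
\begin{equation}\label{decay}
\phi+|\nabla\phi|+|D_j|+|\nabla D_j|\le O^*(1)\,e^{-|x|}.
\end{equation}

Let $\Om_1$ be a translated and dilated copy of $\Om$ that contains $B_L$. We study \eqref{scaled} on $\Om_\ell=\ell\Om_1$. Choose successive points $x_1=0,x_2,\dots,x_N$ on a ray such that
\begin{equation}\label{distance}
q^2G(x_{j+1}-x_j)=\delta T_{j,j+1}.
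\end{equation}
Then $|x_{j+1}-x_j|=\ell+O(\sqrt\ell)$, and all $x_j$ lie in $B_{N\ell}$. Let $\chi$ be a cutoff function with bounded derivatives that equals $1$ on $B_{(N+2)\ell}$ and is supported in $B_{(N+3)\ell}$. Define
\begin{gather*}
\phi_j=\chi\,\phi(\cdot-x_j),\qquad \hat D_j=\chi\,D_j(\cdot-x_j),\qquad \psi=\Theta\prod_j\psi_j(\cdot-x_j),\\
W_j=(1+\alpha_*)(\cdot-x_j),\qquad \alpha^0=-1+\sum_jW_j,\qquad \beta^0=-\Delta\psi/\psi .
\end{gather*}
Each $W_j$ vanishes outside $x_j+B_R$.

For the theorems of this section, $\Theta\equiv1$. For Section \ref{sec:weak}, we admit a second choice when $n=1$, $\rho>0$, and $\Om_1=(-L,L)$. Then $\Theta$ is even, $\Theta(0)=1$, and
\begin{equation}\label{envelope}
-\Theta'(x)/\Theta(x)=\theta_0(x/\ell)\tanh(L\ell-x)\quad\text{for }0\le x\le L\ell,
\end{equation}
where $\theta_0$ is smooth and nondecreasing, vanishes on $[0,N+3]$, and equals $1$ on $[N+4,L]$. In this case, $\psi$ satisfies the Neumann condition, $\beta^0\le C/\ell$ outside the pockets, and $\beta^0=-1$ for $|x|\ge(N+4)\ell$. Furthermore, $\int\Theta\Theta'^2\to0$. Indeed, for fixed $\ep>0$, the set where $\theta_0\le\ep$ contributes at most $\ep$, and $\Theta$ is exponentially small on its complement.

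In both cases, $\int\beta^0\psi^3=(1+o(1))\kappa_B$. Henceforth $\kappa_B$ denotes this integral, which does not affect \eqref{gain}. Let $\omega$ be the multiple of a fixed nonnegative bump in $B_1$ for which $\int\omega\phi^2=1$. Our environment is
\begin{equation}\label{env}
\alpha=\alpha^0+\delta\alpha^1,\qquad \beta=\beta^0+\delta\beta^1,
\end{equation}
where
\[
\alpha^1=\sum_j(T_{jj}-b_j^*V_0)\,\omega(\cdot-x_j),\qquad
\beta^1=\frac{\kappa_BV_0\,\chi}{\int\chi\psi^2},\qquad V_0=\frac{\ell}{\kappa_B}\int\psi^2 .
\]
Since $\alpha^1,\beta^1=O^*(1)$ in $C^1$, the functions $\alpha$ and $\beta$ are uniformly bounded in $C^1$. They change sign, because $\alpha=-1$ outside the pockets, $\int\beta^0\psi=0$, and $\int\alpha_*\phi^3$ and $\int\beta^0\psi^3$ are at least $\ell^{-2}$.

\subsection{The linearized problem}
Consider the Neumann operators
\[
H_1=\Delta+\alpha^0,\qquad H_2=\Delta+\beta^0,\qquad H_3=\Delta+\alpha^0+\beta^0-\rho .
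\]
Let $T^\circ$ be the off-diagonal part of $T$.

\begin{lemma}\label{lem:linear}
The following hold for large $\ell$.

\noindent{\rm(a)} $H_1$ has exactly $N$ eigenvalues greater than $-1/(2\ell)$, and they are $O^*(\delta)$. The kernel of $H_2$ is spanned by $\psi$, and its other eigenvalues are at most $-c\ell^{-2}$. All eigenvalues of $H_3$ are at most $-1/(2\ell)$.

\noindent{\rm(b)} In $C(\bar\Om_\ell)^3$, the spectral projection of $H=(H_1,H_2,H_3)$ onto these $N+1$ slow modes has norm $O^*(1)$. On its kernel, $\|e^{tH}\|\le\Lambda e^{-t/\Lambda}$ with $\Lambda=O^*(1)$.

\noindent{\rm(c)} The slow space of $H_1$ has a basis $(e_j)$, with $L^2$-dual basis $(e_j^*)$, such that
\[
e_j=\phi_j+O^*(\delta),\qquad e_j^*=\phi_j+O^*(\delta),\qquad \int e_i^*H_1e_j=\delta T^\circ_{ij}+O^*(\delta^2).
\]
\end{lemma}

\begin{proof}
(a) Choose smooth $J_0,\dots,J_N$ with $\sum J_j^2=1$ and $|\nabla J_j|\le C/\ell$ such that, for $j\ge1$, $J_j$ equals $1$ on $x_j+B_{\ell/4}$ and is supported in $x_j+B_{\ell/3}$. Then
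\[
\int|\nabla u|^2=\sum_j\int|\nabla(J_ju)|^2-\sum_j\int|\nabla J_j|^2u^2 .
\]
On the support of $J_0$, the potentials of $H_1$ and $H_3$ are at most $-1/2$. For $j\ge1$, apply Proposition \ref{prop:pocket}(b) to $J_ju$. It follows that the quadratic form of $H_3$ is at most $(-\ell^{-1}+C\ell^{-2})\int u^2$. The same holds for $H_1$ under the $N$ constraints $\int J_ju\phi_j=0$.

By \eqref{decay}, the Gram matrix of the $\phi_j$ differs from the identity by $O^*(\delta)$, and
\begin{equation}\label{quasi}
H_1\phi_j=\sum_{i\ne j}W_i\phi_j+O^*(\delta^2)=O^*(\delta).
\end{equation}
Thus, $H_1$ has at least $N$ eigenvalues of size $O^*(\delta)$. This proves the claims about $H_1$ and $H_3$.

The quadratic form of $H_2$ at $\psi u$ is $-\int\psi^2|\nabla u|^2$. If $\Theta\equiv1$, the gap follows from Poincar\'e's inequality on $\Om_\ell$. In the case \eqref{envelope}, $\psi$ is comparable to a nonincreasing function of $|x|$. Hence $\psi(x)^2|u(x)-u(0)|^2\le C\ell\int\psi^2u'^2$, which gives the same gap.

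(b) The potentials are uniformly bounded above, so $e^{tH_i}$ is dominated by $e^{Ct}e^{t\Delta}$. By scaling from $\Om_1$, the norm of $e^{\Delta}:L^2(\Om_\ell)\to C(\bar\Om_\ell)$ is at most $C$. The inclusion $C(\bar\Om_\ell)\subset L^2(\Om_\ell)$ has norm $C\ell^{n/2}$. Therefore, the $L^2$ bounds given by (a) and self-adjointness carry over to the supremum norm with a factor $C\ell^{n/2}$.

(c) Let $e_j$ be the projection of $\phi_j$ onto the slow space. By (b), $H_1^{-1}$ has norm $O^*(1)$ on the complement. Hence \eqref{quasi} gives $e_j-\phi_j=O^*(\delta)$, and the estimate of the Gram matrix gives $e_j^*-\phi_j=O^*(\delta)$. Next,
\[
\int e_i^*H_1e_j=\int e_i^*H_1\phi_j=\sum_{l\ne j}\int W_l\phi_i\phi_j+O^*(\delta^2).
\]
The terms with $l\ne i$ are $O^*(\delta^2)$. To evaluate the term $l=i\ne j$, we use $\phi=G*((1+\alpha_*)\phi)$ and the fact that $\phi_j=qG(\cdot-x_j)$ on the support of $W_i$. We find
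\[
\int W_i\phi_i\phi_j=q\,\phi(x_j-x_i)=q^2G(x_j-x_i).
\]
By \eqref{distance}, this equals $\delta T_{ij}$ if $|i-j|=1$. Otherwise, it is $O^*(\delta^2)$.
\end{proof}

\subsection{Reduction to the chain}
We consider \eqref{scaled} without sign restrictions and substitute
\[
p_A=\delta u,\qquad p_B=\delta v,\qquad p_1=\delta^{3/2}w .
\]
Then $Z=(u,v,w)$ satisfies
\begin{equation}\label{uvw}
\begin{aligned}
\partial_tu&=H_1u+\delta(\alpha^1u-\alpha u^2)+\beta(\delta^{1/2}w-\delta uv),\\
\partial_tv&=H_2v+\delta(\beta^1v-\beta v^2)+\alpha(\delta^{1/2}w-\delta uv),\\
\partial_tw&=H_3w+\delta^{1/2}\rho uv+\delta(\alpha^1+\beta^1-\alpha u-\beta v)w .
\end{aligned}
\end{equation}
Write
\[
u=\kappa_A^{-1}\sum_jU_je_j+z_1,\qquad v=V\psi+z_2,\qquad w=z_3,\qquad
V=V_0+\frac{g^*\cdot U}{\kappa_A\kappa_B}+\frac y\varsigma,
\]
where $z$ lies in the kernel of the slow projection. This affine change of coordinates and its inverse have Lipschitz constants $O^*(1)$. The slow variables are $\xi=(U,y)$.

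\begin{proposition}\label{prop:reduction}
Over any fixed ball in $\xi$-space, and for large $\ell$, system \eqref{uvw} has a locally invariant $C^1$ graph $z=h(\xi)$. It attracts as in Lemma \ref{lem:slow}, with $\Lambda=O^*(1)$, as long as the solutions remain over the ball. We have $h_1,h_2=O^*(\delta)$ and $h_3=O^*(\delta^{1/2})$. In the time $\delta t$, the flow on the graph is
\begin{equation}\label{reduced}
U_j'=(TU)_j+U_j\bigl(b_j(g\cdot U+y)-U_j\bigr)+o(1),\qquad y'=-\ell y+O(1).
\end{equation}
All these estimates hold in $C^1$ with respect to $\xi$.
\end{proposition}

\begin{proof}
Apart from $Hz$, all terms in the equations for $\xi$ and $z$ are $O^*(\delta^{1/2})$ in $C^2$ on bounded sets. We cut them off for $\xi$ outside a larger ball and apply Lemma \ref{lem:slow}. By \eqref{hexp}, $h_1,h_2=O^*(\delta)$ and
\[
h_3=-\delta^{1/2}\rho\,\kappa_A^{-1}V\sum_jU_j\,H_3^{-1}(\phi_j\psi)+O^*(\delta).
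\]
Since $(\Delta+\alpha_*+\beta_j)(\phi\psi_j)=2\nabla\phi\cdot\nabla\psi_j$, we infer from \eqref{Dj} and \eqref{decay} that
\[
H_3(\hat D_j+\phi_j\psi)=-\rho\phi_j\psi+O^*(\delta).
\]
Consequently, on the graph,
\[
\delta^{1/2}w-\delta uv=\delta\kappa_A^{-1}V\sum_jU_j\hat D_j+O^*(\delta^{3/2}).
\]
Multiply the first equation of \eqref{uvw} by $\kappa_Ae_j^*$ and the second by $\psi$, and integrate. Products of functions that belong to different pockets are $O^*(\delta)$ by \eqref{decay}. Using Lemma \ref{lem:linear}(c), we obtain in the time $\delta t$
\begin{align*}
U_j'&=(T^\circ U)_j+(T_{jj}-b_j^*V_0)U_j-U_j^2+b_j^*VU_j+O^*(\delta^{1/2}),\\
V'\int\psi^2&=V\bigl(\kappa_BV_0-\kappa_BV+g^*\cdot U/\kappa_A\bigr)+O^*(\delta^{1/2}).
\end{align*}
By \eqref{gain}, $\varsigma(V-V_0)=(g+o(1))\cdot U+y$, and the first equation of \eqref{reduced} follows. The second of the above equations becomes
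\[
\varsigma V'=-\ell y-\frac{\kappa_B}{\varsigma\int\psi^2}\,\varsigma(V-V_0)\,y+o(1).
\]
The fraction is bounded because $\varsigma\ge1/\ell$ and $\int\psi^2\ge c\ell$. Since $y'=\varsigma V'-(g+o(1))\cdot U'$, the proof is complete.
\end{proof}

For equilibria, we also need a quantitative form of stability.

\begin{lemma}\label{lem:sink}
Let $U^*\in[0,\infty)^N$ be a linearly stable equilibrium of \eqref{chain}. For large $\ell$, system \eqref{uvw} has an equilibrium $\hat Z$ on the graph with $\xi=(U^*,0)+o(1)$. If $|\xi(0)-(U^*,0)|\le c$ and $\|z(0)\|\le\delta^{1/4}$, then
\begin{equation}\label{sink}
\|Z(t)-\hat Z\|\le O^*(1)\,e^{-c\delta t}\,\|Z(0)-\hat Z\|\quad\text{for }t\ge0 .
\end{equation}
The semigroup of the linearization at $\hat Z$ has norm at most $O^*(1)e^{-c\delta t}$, and $\hat Z$ represents a state in $\X$.
\end{lemma}

\begin{proof}
Choose an inner product on $\R^N$ for which the Jacobian of \eqref{chain} at $U^*$ has negative definite symmetric part. In the Jacobian of \eqref{reduced}, the $yy$-entry is $-\ell+O(1)$ and the other entries are bounded. Hence its symmetric part is uniformly negative definite on a fixed ball about $(U^*,0)$. Dividing the $y$-equation by $\ell$ and applying the inverse function theorem, we find an equilibrium at distance $o(1)$ from the center. Distances to it contract at a fixed rate on a smaller ball. Together with Lemma \ref{lem:slow}, this gives \eqref{sink}. Differentiation with respect to $Z(0)$ at $\hat Z$ gives the linear estimate. Finally, \eqref{sink} applies to
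\begin{equation}\label{start}
Z(0)=\Bigl(\kappa_A^{-1}\sum_jU_j^*\phi_j,\ \Bigl(V_0+\frac{g^*\cdot U^*}{\kappa_A\kappa_B}\Bigr)\psi,\ 0\Bigr).
\end{equation}
This represents a state in $\X$, because $V_0\ge c\ell^2$ and $V-V_0=O(\ell)$. The set $\X$ is closed and positively invariant, so it contains the limit.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:bistable}}
Let $\Theta\equiv1$, and let $\lambda_0$ be the dilation factor from $\Om$ to $\Om_1$. In \eqref{scaling}, take $\vartheta=r\ell^{-1/50}$ if $r>0$, and $\vartheta=\ell^{-1/50}$ if $r=0$. For given $d$, determine $\ell$ from $\sqrt{\vartheta/d}=\lambda_0\ell$. Then $\ell\to\infty$ as $d\to0$, the scaled habitat is $\Om_\ell$, and $\rho$ is as in Proposition \ref{prop:pocket}. In the original units, the functions \eqref{env} are $O(\ell^{-1/50})$. It therefore suffices to prove the assertions for \eqref{scaled} and large $\ell$.

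\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose \eqref{chain} according to Proposition \ref{prop:chain}. By Lemma \ref{lem:persist}(b) with $\ep=1/\ell$, system \eqref{reduced} realizes $\U$ on a manifold on which $\xi$ is bounded and $U_j\ge c$. Lifting this manifold to the graph of $h$ defines $\iota$ and yields (a). Property (b) follows by combining the asymptotic phase for the graph with that for \eqref{reduced}.

It remains to prove (c), which includes $\iota(M)\subset\X$. On $\iota(M)$,
\[
p_2=\delta\Bigl(\kappa_A^{-1}\sum_jU_j\phi_j+O^*(\delta)\Bigr),\qquad p_3=\delta\bigl(V\psi+O^*(\delta)\bigr),\qquad p_4=1+O^*(\delta).
\]
Thus, $p_3$ and $p_4$ are positive everywhere, and $p_2$ is positive on the balls $x_j+B_R$. We write the equations for $p_1$ and $p_2$ as
\begin{align*}
\partial_tp_1&=\Delta p_1+(\alpha+\beta-\bar s-\rho p_4)p_1+\rho p_3p_2,\\
\partial_tp_2&=\Delta p_2+(\alpha-\bar s-\rho p_3)p_2+\rho p_4p_1 .
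\end{align*}
Let $n_i(t)$ be the $L^2$ norm of the negative part of $p_i$. The negative part of $p_2$ is supported where $\alpha^0=-1$. Testing the equations with the negative parts and using the bound on $H_3$, we get
\[
\tfrac12(n_1^2)'\le-\frac{n_1^2}{4\ell}+O^*(\delta)\,n_1n_2,\qquad
\tfrac12(n_2^2)'\le-\tfrac12n_2^2+2\rho\,n_1n_2 .
\]
Put $\mathcal E=n_1^2+\delta n_2^2$. Since $\delta n_1n_2\le\delta^{1/2}\mathcal E$, we have $\mathcal E'\le-\mathcal E/(4\ell)$. Solutions on $\iota(M)$ are bounded for $t\in\R$, so $\mathcal E\equiv0$. Hence $\iota(M)\subset\X\setminus\X_0$. If $\rho=0$, the first inequality holds without the coupling term for the $L^2$ norm of $p_1$ itself, so $p_1\equiv0$. Because $\Psi_t(\iota(M))=\iota(M)$, strict positivity follows from Section 2.2.

Finally, a change of $\alpha$ and $\beta$ by at most $\delta^2$ changes $\alpha^1$ and $\beta^1$ by at most $\delta$. This affects none of the above estimates.
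\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bistable}]
Take $N=2$, $T=\operatorname{diag}(-1,-6)$, $b=(1,2)$, and $g=(2,-1)$. Then $U=0$ is linearly stable for \eqref{chain}. So is $U=(3,2)$, where the Jacobian $\left(\begin{smallmatrix}3&-3\\8&-6\end{smallmatrix}\right)$ has trace $-3$ and determinant $6$. Both stable equilibria persist when $T_{12}=T_{21}$ is made slightly positive. Lemma \ref{lem:sink} gives two linearly stable equilibria in $\X$. The one associated with $U=0$ attracts the state \eqref{start}, which lies in the invariant edge $p_A\equiv0$; hence it lies in this edge. The other is not in $\X_0$ and is therefore internal.
\end{proof}

\section{Weak migration}\label{sec:weak}
In Section \ref{sec:main}, the environment depends on $d$. The weak-migration conjecture of \cite[Section 8]{SLB} concerns a fixed environment and fixed $s,r>0$, and it predicts a globally asymptotically stable two-locus cline for all small $d$. We show that this is false under assumption (A).

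\begin{theorem}\label{thm:weak}
Let $\Om$ be a bounded interval, and let $s>0$ and $r>0$. There are sign-changing functions $\alpha,\beta\in C^{1/52}(\bar\Om)$ and a sequence $d_m\to0$ such that \eqref{model} with $d=d_m$ has at least $m$ two-locus clines. In particular, for $m\ge2$, no equilibrium attracts all internal solutions.
\end{theorem}

We shall place infinitely many small copies of the construction of Section \ref{sec:main} side by side. For this, each copy has to be insulated from the rest of the habitat.

Fix $m$. By Proposition \ref{prop:chain} for the circle, there is a system \eqref{chain} with $m$ linearly stable equilibria in $(0,\infty)^N$. Let $\rho=\ell^{1/50}$ and take the environment \eqref{env} with $\Theta$ as in \eqref{envelope}. Extend $\alpha$ and $\beta$ from $\Om_\ell=(-L\ell,L\ell)$ to smooth functions that are uniformly bounded in $C^1(\R)$, are supported in $I_\ell=[-(L+11)\ell,(L+11)\ell]$, and satisfy
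\begin{equation}\label{buffer}
\alpha=\beta=-1\quad\text{for }\bigl||x|-L\ell\bigr|\le10\ell .
\end{equation}

\begin{lemma}\label{lem:insulate}
Let $\ell$ be sufficiently large. Consider \eqref{scaled} on any bounded open interval containing $I_\ell$, with any H\"older continuous coefficients that agree with $\alpha$ and $\beta$ on $I_\ell$. Then there are at least $m$ internal equilibria.
\end{lemma}

\begin{proof}
Here, $\X$ and $\Psi_t$ refer to the problem on the larger interval.

\emph{Step 1: A barrier.} On the two intervals \eqref{buffer}, $S=p_A+p_B$ satisfies
\[
\partial_tS=S''-\bigl(S(1-S)+2p_1\bigr).
\]
The term in parentheses is the variance of the number of alleles $A$ and $B$ in a gamete. It is therefore at least $(S(1-S))_+$. Let $\bar S$ be the even, convex solution of
\[
\bar S''=(\bar S(1-\bar S))_+,\qquad \bar S(0)=\delta^7,\qquad \bar S'(0)=0 .
\]
Then
\begin{equation}\label{barrier}
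\min\bigl\{\tfrac12,\ \delta^7\cosh(x/\sqrt2)\bigr\}\le\bar S(x)\le\delta^7\cosh x .
\end{equation}
The function $\bar S$ reaches $\frac12$ at some $x\in(0,7\sqrt2\,\ell]$, with slope at least $\frac13$. Since $7\sqrt2<10$, we have $\bar S(10\ell)>2$. By comparison, the closed convex set
\[
\mathcal K=\bigl\{p\in\X:\ S(x)\le\bar S(|x|-L\ell)\text{ on the intervals \eqref{buffer}}\bigr\}
\]
is positively invariant.

\emph{Step 2: Trapping.} Let $\hat Z$ be one of the $m$ equilibria on $\Om_\ell$ given by Lemma \ref{lem:sink}. Take a cutoff function $\zeta$ that equals $1$ for $|x|\le L\ell-2$ and vanishes for $|x|\ge L\ell-1$. For $p\in\mathcal K$, define on $\Om_\ell$
\[
\Xi(p)=\zeta\,(p_A/\delta,\ p_B/\delta,\ p_1/\delta^{3/2})-\hat Z .
\]
Along a solution in $\mathcal K$, the functions $p_A,p_B,p_1$ are $O(\delta^7)$ for $||x|-L\ell|\le3$. By interior parabolic estimates, their $x$-derivatives are $O^*(\delta^7)(1+t^{-1/2})$ where $0<\zeta<1$. Thus, $\hat Z+\Xi$ solves the Neumann problem \eqref{uvw} on $\Om_\ell$ with a forcing term $O^*(\delta^{11/2})(1+t^{-1/2})$.

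Suppose that $\|\Xi(p)\|<\delta^4$. We linearize \eqref{uvw} at $\hat Z$ and use variation of constants with the estimate of Lemma \ref{lem:sink}. As long as $\|\Xi\|\le\delta^3$,
\[
\|\Xi(\Psi_tp)\|\le O^*(1)\Bigl[e^{-c\delta t}\delta^4+\delta^{-1}\bigl(\delta^6+\delta^{11/2}\bigr)\Bigr].
\]
The right-hand side is less than $\delta^3$, so the estimate holds for all $t\ge0$. Hence there is $t_0$ such that
\begin{equation}\label{trap}
p\in\mathcal K,\ \|\Xi(p)\|<\delta^4\quad\Longrightarrow\quad\|\Xi(\Psi_tp)\|\le\delta^4/2\ \text{ for all }t\ge t_0 .
\end{equation}

Such states $p$ exist. Indeed, let $\hat p$ be the state represented by $\hat Z$. The function $\hat S=\hat p_A+\hat p_B=O^*(\delta)$ satisfies $\hat S''\ge\hat S/2$ for $(L-10)\ell\le|x|\le L\ell$, and $\hat S'(\pm L\ell)=0$. Since $10/\sqrt2>7$, comparison gives
\[
\hat S(x)\le\delta^8\cosh\bigl((L\ell-|x|)/\sqrt2\bigr)
\]
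there. By \eqref{barrier}, the state with $(p_A,p_B,p_1)=\zeta\,(\hat p_A,\hat p_B,\hat p_1)$, extended by zero, belongs to $\mathcal K$. It has $\|\Xi\|=O(\delta^{13/2})$.

\emph{Step 3: Equilibria.} We use Horn's theorem \cite{Horn} in the following form. Let $\mathcal K_0\subset\mathcal K_1\subset\mathcal K_2$ be nonempty convex sets in a Banach space, with $\mathcal K_0,\mathcal K_2$ compact and $\mathcal K_1$ open in $\mathcal K_2$. If all sufficiently high iterates of a continuous map $\mathcal K_2\to\mathcal K_2$ send $\mathcal K_1$ into $\mathcal K_0$, then the map has a fixed point in $\mathcal K_0$.

For $j\in\mathbb N$, let $\mathcal K_2\subset\mathcal K$ be the closed convex hull of $\Psi_{1/j}(\mathcal K)$. Let $\mathcal K_1$ and $\mathcal K_0$ be its subsets on which $\|\Xi\|<\delta^4$ and $\|\Xi\|\le\delta^4/2$, respectively. They are convex because $\Xi$ is affine, and nonempty by Step 2. By \eqref{trap}, $\Psi_{1/j}$ has a fixed point in $\mathcal K_0$. These fixed points lie in the relatively compact set $\Psi_1(\X)$, and each of their limit points as $j\to\infty$ is an equilibrium with $\|\Xi\|\le\delta^4/2$. At $x=0$, it has $0<p_A,p_B<1$; hence it is internal. The $m$ equilibria $\hat Z$ have mutual distances at least $e^{-C\sqrt\ell}$, so they give rise to distinct equilibria.
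\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Choose disjoint open intervals $\Om^{(m)}\subset\Om$, $m\in\mathbb N$. For each $m$, take the functions of Lemma \ref{lem:insulate} with $\ell=k^{50}$. Undo the scaling \eqref{scaling} with
\[
\vartheta=r/k,\qquad d_m=rk^{-103},
\]
and move the origin to the midpoint of $\Om^{(m)}$. Then $\rho=k$ and $\sqrt{\vartheta/d_m}=k^{51}$. For fixed $m$, the resulting functions $\alpha^{(m)}$ and $\beta^{(m)}$ are $O(1/k)$, have derivatives $O(k^{50})$, and are supported in an interval of length $O(1/k)$. By interpolation, their $C^{1/52}$ norms are $O(k^{-1/52})$.

Choose $k\ge m$ so large that Lemma \ref{lem:insulate} applies, the image of $I_\ell$ lies in $\Om^{(m)}$, and these norms are at most $2^{-m}$. Then $\alpha=\sum_m\alpha^{(m)}$ and $\beta=\sum_m\beta^{(m)}$ belong to $C^{1/52}(\bar\Om)$ and change sign. For $d=d_m$, the lemma yields $m$ two-locus clines.
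\end{proof}

\section{Discussion}
The uniqueness and global stability of the one-locus cline have no general analogue for two loci or for three alleles. By Theorem \ref{thm:main}, every structurally stable flow on a closed manifold occurs, up to orbit equivalence, for an open set of environments. This requires neither dominance, nor epistasis, nor asymmetric migration, nor a special geometry of the habitat.

If linkage disequilibrium is neglected in \eqref{scaled}, the loci decouple and each converges to its one-locus equilibrium. This approximation is commonly trusted when recombination is much stronger than selection. In our examples with $r>0$, the ratio of selection to recombination tends to zero, and yet the approximation predicts the wrong long-term behavior. There is no conflict with \cite[Theorem 7.1]{SLB}, where $r\to\infty$ with the environment and $d$ fixed. But the threshold in that theorem cannot be bounded in terms of the maximal selection coefficient alone. The reason is visible in Proposition \ref{prop:pocket}: small indirect effects, accumulated over a large region, can outweigh the self-limitation of both alleles.

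Our results show what the model permits, not what is typical. The environments are finely structured, the alleles $A$ and $B$ are rare on the invariant manifold, and the motion on it is very slow. The attraction is local. It would be interesting to find cycles of large amplitude in simple environments.

The exponent $1/52$ in Theorem \ref{thm:weak} has not been optimized. The example has structure on arbitrarily small scales, and it does not exclude global stability under weak migration if $\alpha$ and $\beta$ satisfy additional regularity or nondegeneracy conditions. Finally, our construction needs selection coefficients that change sign many times and are not proportional. It leaves open whether cycles can occur along a monotone environmental gradient, or when both loci respond to the same environmental variable.

\end{document}
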